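\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}

\newcommand{\Hk}{\mathrm{Hk}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\U}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}

\begin{document}

\title{Hecke algebras of quantum systems with irregular first class constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sevostyanov computed the Hecke algebra $\Hk^*(A,B)$, a generalization of BRST cohomology, assuming that $\Tor_i^B(A,K)=0$ for all $i>0$. We drop this assumption. Let $A$ be Noetherian and locally finite over $B$, where $B$ belongs to a class that contains the enveloping algebras of nilpotent Lie algebras and the smooth commutative algebras. Then $\Hk^n(A,B)\neq0$ exactly for $-s\le n\le t$, where $s$ and $t$ are explicit and $s\le t$. The formula $\Hk^*(A,B)=\Ext_B^*(K,A\otimes_BK)$ holds if and only if $\Hk^{-1}(A,B)=0$, and if and only if $\Hk^0(A,B)$ is the Dirac reduction. In characteristic zero, each of these two criteria is valid for $B=U(\g)$ precisely when $\g$ is nilpotent.
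\end{abstract}

\section*{Introduction}

Our aim is to find out when the BRST cohomology of a constrained quantum system agrees with its Dirac reduction, and in which degrees it lives when the two differ. We work in the framework of Sevostyanov \cite{S1}, who extended the construction of Kostant and Sternberg \cite{KS} to an algebra $A$ over $K$ with an augmented subalgebra $B$. The result is a graded algebra $\Hk^*(A,B)$, the Hecke algebra. The main theorem of \cite{S1}, Theorem 7, says that if the modules $T_i=\Tor_i^B(A,K)$ vanish for all $i>0$, then
\[
\Hk^n(A,B)=\Ext_B^n(K,A\otimes_BK)\quad\text{for all } n\in\mathbb Z. \tag{$*$}
\]
In that case there is nothing in negative degrees, and $\Hk^0(A,B)$ is the Dirac reduction $(A\otimes_BK)^B$.

In \cite{S2} the Hecke algebra of any triple is identified with a derived endomorphism algebra, and $(*)$ is proved again under the same hypothesis. Versions of $(*)$ in deformation quantization assume a regular constraint surface \cite{BHW} or a complete intersection \cite{BHP,H}. Exactness of the classical Koszul complex of a moment map is characterized for compact groups in \cite{HS}. We know of no earlier converse to $(*)$ for noncommutative $A$.

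We take $A$ Noetherian and locally finite over $B$, and make no assumption on the $T_i$. For a class of algebras $B$ which includes all finitely generated commutative algebras and the enveloping algebras of nilpotent Lie algebras, we show that $(*)$ is equivalent to $\Hk^{-1}(A,B)=0$, and also to the absence of invariants in the single module $T_1$ (Theorem \ref{neg}). If moreover $B$ is regular, we prove (Theorem \ref{main}) that
\[
\Hk^n(A,B)\ne0\iff -s\le n\le t,\qquad\text{and}\qquad s\le t.
\]
Here $s$ is the last $i$ for which $T_i$ has invariants, and $t$ is the last $n$ for which $\Ext^n_B(K,A\otimes_BK)\neq0$. We also prove that $\Hk^0(A,B)$ is the Dirac reduction only if $(*)$ holds in all degrees. The inequality $s\le t$ and this last statement are the main new points. They imply, for instance, that $\Hk^1(A,B)=0$ forces the whole Hecke algebra into degree zero.

One would like to have such criteria for every Lie algebra of constraints. This is impossible. In characteristic zero we determine the Lie algebras for which they hold (Theorem \ref{lie}), and we give examples showing that none of our other main hypotheses can be omitted. In the last section we compute $s$ for differential operators on a variety with a unipotent group action.

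Some of the tools adapt known ideas. Lemma \ref{rigid} is a form of the local criterion for flatness \cite[\S22]{M}. The last assertion of Lemma \ref{lf} is proved for commutative rings by Christensen, Iyengar and Marley \cite[Proposition 3.2]{CIM}. The first step in the proof of Theorem \ref{main} follows an argument that is standard for Whittaker modules; see the last section of \cite{T}. Rees algebras of enveloping algebras are studied by Larsen and Lunts \cite{LL}, and Theorem \ref{lie} uses a result of Zusmanovich \cite{Z}.

\section{The comparison map}

Let $K$ be a field, $B$ a $K$--algebra with augmentation $\varepsilon$, and $I=\ker\varepsilon$. Let $B\to A$ be a homomorphism of unital $K$--algebras. It need not be injective, although it is so in all our counterexamples. We always assume that the constraints are consistent, that is, $AI\ne A$. Modules are left modules unless we say otherwise, Noetherian means Noetherian on both sides, and complexes are graded cohomologically.

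For a complex $X$ of $B$--modules put $H^n(B,X)=\Ext^n_B(K,X)$. For a module $V$ put $V^B=H^0(B,V)$. Let
\[
M=A\otimes^L_BK,\qquad T_i=H^{-i}(M)=\Tor_i^B(A,K),\qquad N=\tau_{<0}M .
\]
Thus $T_0=A/AI$, and the class of $1$ is a nonzero element of $T_0^B$. By \cite[Section 1.2]{S2} and adjunction,
\[
\Hk^n:=\Hk^n(A,B)=\Hom_{D(A)}(M,M[n])=H^n(B,M).
\]
The triangle $N\to M\to T_0$ gives an exact sequence
\begin{equation}\label{les}
H^{n-1}(B,T_0)\to H^n(B,N)\to\Hk^n\stackrel{\varphi^n}{\longrightarrow}H^n(B,T_0)\to H^{n+1}(B,N).
\end{equation}
We call $\varphi$ the comparison map, and from now on $(*)$ means that $\varphi^n$ is bijective for all $n$. The map $\varphi^0$ sends an endomorphism of $M$ to the induced endomorphism of $T_0$. It is the natural homomorphism from $\Hk^0$ to $\mathrm{End}_A(T_0)=(A/AI)^B$, whose opposite algebra is the Dirac reduction. By (\ref{les}),
\begin{equation}\label{ker}
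\ker\varphi^0=H^0(B,N).
\end{equation}

Denote by $\U$ the category of finite--dimensional $B$--modules all of whose composition factors are $K$. A half exact functor that vanishes on $K$ vanishes on $\U$. We use this repeatedly.

\begin{lemma}\label{trunc}
Let $s\ge0$, and suppose that $H^*(B,T_i)=0$ for all $i>s$. Then $M\to\tau_{\ge-s}M$ induces isomorphisms on $\Ext_B^*(V,\cdot)$ for all $V\in\U$. In particular $\Hk^n=0$ for $n<-s$ and $\Hk^{-s}\simeq T_s^B$. If $s=0$, then $(*)$ holds.
\end{lemma}

{\em Proof.} The complex $X=\tau_{<-s}M$ is the homotopy limit of the $\tau_{\ge-m}X$. Each of these has finitely many cohomology modules, and all of them are annihilated by $\RHom_B(V,\cdot)$. This functor commutes with homotopy limits, so $\RHom_B(V,X)=0$. The assertions follow. \hfill$\Box$

\section{Torsion modules and the Artin--Rees property}

For a $B$--module $X$ let $\Gamma X$ be the submodule of elements annihilated by a power of $I$. We say that $X$ is {\em torsion} if $\Gamma X=X$, and {\em locally finite} if it is a union of finite--dimensional submodules. Note that $\Gamma X=0$ if and only if $X^B=0$. Let $R=\bigoplus_{n\ge0}I^n$ be the Rees algebra. Consider the following conditions.
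\begin{itemize}
\item[(a)] $R\otimes_KC$ is Noetherian for every Noetherian $K$--algebra $C$.
\item[(b)] The functor $\Gamma$ has finite cohomological dimension.
\item[(c)] $K$ has projective dimension $d<\infty$, $\Ext^j_B(K,B)=0$ for $j\ne d$, and $\Ext_B^d(K,B)$ is the right module $K$.
\end{itemize}
Condition (a) implies that $B$ is Noetherian, so that $B/I^n\in\U$. Since $R^j\Gamma=\varinjlim\Ext^j_B(B/I^n,\cdot)$, conditions (a) and (c) imply (b).

\begin{definition}
The algebra $A$ is {\em locally finite over $B$} if $BaB$ is a finitely generated right $B$--module for every $a\in A$. A triple $(A,B,\varepsilon)$ is {\em admissible} if $A$ is Noetherian and locally finite over $B$, and $B$ satisfies (a) and (b). It is {\em regular of dimension $d$} if (c) holds as well.
\end{definition}

For $B=U(\g)$ with $\dim\g<\infty$, the algebra $A$ is locally finite over $B$ whenever the adjoint action of $\g$ on $A$ is locally finite. Indeed $BWB=WB$ for every $\mathrm{ad}$--stable subspace $W$.

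\begin{example}\label{nilp}
{\rm Let $B=U(\g)$, where $\g$ is nilpotent of dimension $d$. After the automorphism $\xi\mapsto\xi-\varepsilon(\xi)$ we may assume that $I=B\g$. Let $\g^1=\g$ and $\g^{i+1}=[\g,\g^i]$. The algebra $R=\bigoplus I^nz^n\subset B[z]$ is generated by the finite--dimensional Lie algebra $\g\oplus\bigoplus_{i\ge1}\g^iz^i$. So (a) follows from the PBW theorem and Hilbert's basis theorem; compare \cite[Theorem 3.1]{LL}. Condition (c) is Poincar\'e duality for the unimodular algebra $\g$.}
\end{example}

\begin{example}
{\rm Every finitely generated commutative algebra satisfies (a) and (b). It satisfies (c) if its localization at $I$ is regular. A finite--dimensional algebra with nilpotent $I$ satisfies (a) and (b). Finally, let $B$ be an Artin--Schelter regular graded algebra generated in degree one, such that $B\otimes C$ is Noetherian for all Noetherian $C$. Then (c) holds by definition. Condition (a) holds because $R\otimes C$ is the degree zero part of $(B\otimes C)[u,v]$, where $\deg u=\deg v=-1$.}
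\end{example}

We recall the Artin--Rees lemma. Let $J$ be an ideal of a ring $S$ with Noetherian Rees algebra, and let $F'\subset F$ be finitely generated $S$--modules. The module $\bigoplus(F'\cap J^nF)$ is finitely generated over the Rees algebra, so there is $c$ such that
\begin{equation}\label{AR}
F'\cap J^{n+c}F\subset J^nF'\quad\text{for all }n.
\end{equation}

\begin{lemma}\label{pro}
Let $B$ satisfy (a) and let $A$ be Noetherian. For $i>0$ and $n\geq1$ there is $m\ge n$ such that the maps
\[
\Tor_i^B(B/I^m,A)\to\Tor_i^B(B/I^n,A),\qquad \Tor_i^B(A,B/I^m)\to\Tor_i^B(A,B/I^n)
\]
are zero.
\end{lemma}

{\em Proof.} By symmetry it suffices to treat the first map. Put $S=B\otimes A^{opp}$ and $J=I\otimes A^{opp}$. By (a), $S$ and the Rees algebra of $J$ are Noetherian. Choose a resolution $(F_\bullet,\partial)$ of the cyclic $S$--module $A$ by finitely generated free $S$--modules. These are free over $B$, so $\Tor_i^B(B/I^n,A)=H_i(F/I^nF)$.

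Apply (\ref{AR}) to $\partial F_i\subset F_{i-1}$ and put $m=n+c$. If $f\in F_i$ and $\partial f\in I^mF_{i-1}$, then $\partial f=\partial f'$ for some $f'\in I^nF_i$. Since $i>0$, the cycle $f-f'$ is a boundary. Hence $f$ represents zero in $H_i(F/I^nF)$. \hfill$\Box$

\begin{lemma}\label{lf}
Let $B$ satisfy (a) and (b).

(i) The functor $\Gamma$ is exact on locally finite modules. If $T$ is locally finite and $T^B=0$, then $H^*(B,T)=0$.

(ii) Let $X$ be a complex with locally finite cohomology, and suppose that $H^n(B,X)=0$. Then $H^n(X)^B=0$. If in addition $H^{n+1}(X)=0$, then $H^{n+1}(B,X)=0$.
\end{lemma}

{\em Proof.} (i) An essential extension of a torsion module $T$ is torsion. To see this, let $F$ be a cyclic submodule of the extension. The module $F'=F\cap T$ is annihilated by some $I^n$. By (\ref{AR}) the submodule $I^{n+c}F$ meets $T$ trivially, so it is zero. The same holds for right modules. Therefore, on either side, $K$ has an injective resolution by torsion modules. In particular $R^j\Gamma(K)=0$ for $j>0$.

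Let $V\not\simeq K$ be simple and finite--dimensional. The right module $V^*$ has no nonzero map to a torsion module. Hence
\[
H^j(B,V)\simeq\Tor_j^B(V^*,K)^*\simeq\Ext^j_{B^{opp}}(V^*,K)=0\quad\text{for all }j,
\]
and so $R^j\Gamma(V)=0$ for all $j$. As $B$ is Noetherian, $R^j\Gamma$ and $H^j(B,\cdot)$ commute with direct limits. Induction on the length now gives $R^j\Gamma(T)=0$ for $j>0$ and all locally finite $T$. Thus $\Gamma$ is exact on these modules. If $T^B=0$, exactness shows that $K$ is not a subquotient of $T$, and $H^*(B,T)=0$ follows from the case of simple modules.

(ii) By (b), $H^j(R\Gamma X)$ depends only on a bounded below truncation of $X$ \cite[Tag 07K7]{St}. The hypercohomology spectral sequence of that truncation degenerates by the proof of (i). So for every $j$
\begin{equation}\label{colim}
\varinjlim_m\Ext^j_B(B/I^m,X)=H^j(R\Gamma X)=\Gamma H^j(X).
\end{equation}
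If $H^n(B,X)=0$, then $\Ext^n_B(\cdot,X)$ vanishes on $\U$, and (\ref{colim}) gives $\Gamma H^n(X)=0$. Also $\Ext_B^n(I/I^m,X)=0$, so $H^{n+1}(B,X)$ embeds in $\Ext^{n+1}_B(B/I^m,X)$ for every $m$. By (\ref{colim}) it embeds in $\Gamma H^{n+1}(X)$. \hfill$\Box$

\begin{lemma}\label{rigid}
If $B$ is Noetherian and $A$ is locally finite over $B$, then $\Tor_i^B(A,V)$ is locally finite for all $V\in\U$. If the triple is admissible and $T_j^B=0$ for some $j\geq0$, then $T_{j+1}^B=0$.
\end{lemma}

{\em Proof.} The bimodule $A$ is a directed union of subbimodules $X$ that are finitely generated on the right. Each $\Tor_i^B(X,V)$ is a finite--dimensional left $B$--module. This gives the first assertion.

By Lemma \ref{lf}(i), the long exact sequences of $\Tor^B_*(A,\cdot)$ on $\U$ remain exact after applying $\Gamma$. If $\Gamma T_j=0$, it follows that $\Gamma\Tor_j^B(A,I/I^m)=0$. Thus $\Gamma\Tor_{j+1}^B(A,B/I^m)\to\Gamma T_{j+1}$ is surjective for every $m$. For large $m$ it is zero by Lemma \ref{pro}. \hfill$\Box$

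\medskip
Call a contravariant additive functor $F$ on $\U$ {\em effaceable} if every $V\in\U$ admits an embedding $V\to V'$ in $\U$ for which $F(V')\to F(V)$ is zero. The next lemma is the only place where we use the duality in condition (c).

\begin{lemma}\label{eff}
Let $B$ satisfy (a) and (c), and let $A$ be Noetherian. Then $\Ext^n_B(\cdot,M)$ is effaceable for every $n<0$.
\end{lemma}

{\em Proof.} Let $P_\bullet$ be a resolution of $K$ of length $d$ by finitely generated projective modules. By (c), $\Hom_B(P_\bullet,B)$ is a resolution of the right module $K$. So the duality $\RHom_B(\cdot,B)$ between perfect complexes of left and right modules restricts to an exact anti-equivalence $V\mapsto V^\natural=\Ext^d_B(V,B)$ from $\U$ to its analogue for right modules. Since $\RHom_B(V,B)=V^\natural[-d]$, we have natural isomorphisms
\[
\Ext^j_B(V,A)\simeq\Tor_{d-j}^B(V^\natural,A).
\]

Let $j<d$. Choose a surjection $(B/I^k)^p\to V^\natural$. By Lemma \ref{pro}, for large $m$ the composite surjection $(B/I^m)^p\to V^\natural$ induces zero on $\Tor^B_{d-j}(\cdot,A)$. It is dual to an embedding $V\to V'$. Hence $\Ext^j_B(\cdot,A)$ is effaceable for $j<d$.

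If $F_1\to F\to F_2$ is exact and $F_1,F_2$ are effaceable, then so is $F$. Indeed, choose $V\to V'$ effacing $F_1$ and then $V'\to V''$ effacing $F_2$. The image of $F(V'')$ in $F(V')$ comes from $F_1(V')$, so it maps to zero in $F(V)$. Direct summands of effaceable functors are also effaceable.

The complex $M=A\otimes_BP_\bullet$ has a finite filtration with quotients $(A\otimes_BP_i)[i]$, $0\le i\le d$, and each $A\otimes_BP_i$ is a summand of a finite sum of copies of $A$. For $n<0$ we have $n+i<d$. So all the functors $\Ext_B^{n+i}(\cdot,A\otimes_BP_i)$ are effaceable, and the lemma follows. \hfill$\Box$

\section{Degrees of the Hecke algebras}

We attach to a triple the two numbers
\[
s=\sup\{i: T_i^B\ne0\},\qquad t=\sup\{n:H^n(B,T_0)\ne0\}.
\]
Both are nonnegative, and they may be infinite. The first theorem does not require regularity.

\begin{theorem}\label{neg}
Let the triple be admissible. For every $j\ge0$,
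\[
\Hk^{-j}\ne0\iff T_j^B\ne0\iff j\le s.
\]
If $s<\infty$, then $\Hk^{-s}\simeq T_s^B$. If $\Hk^j=0$ for some $j\ge0$, then $\Hk^n=0$ for all $n\ge j$. In particular,
\[
(*)\iff \Hk^{-1}=0\iff\Tor_1^B(A,K)^B=0 .
\]
\end{theorem}

{\em Proof.} By Lemma \ref{rigid} the $T_j$ are locally finite, and $T_j^B\neq0$ exactly for $j\le s$. For such $j$, Lemma \ref{lf}(ii) applied to $M$ gives $\Hk^{-j}\ne0$. For $i>s$ we have $H^*(B,T_i)=0$ by Lemma \ref{lf}(i). So when $s$ is finite, Lemma \ref{trunc} shows that $\Hk^{-j}=0$ for $j>s$ and that $\Hk^{-s}\simeq T_s^B$. Since $M$ has no cohomology in positive degrees, the assertion on $\Hk^n$ for $n\geq j$ follows from Lemma \ref{lf}(ii) by induction.

Finally, $(*)$ implies $\Hk^{-1}=0$. The latter is equivalent to $T_1^B=0$ and to $s=0$, and $s=0$ implies $(*)$ by Lemma \ref{trunc}. \hfill$\Box$

\begin{remark}\label{tors}
{\rm The condition $T_1^B=0$ is strictly weaker than the hypothesis of \cite{S1}. Take $B=K[x]$ and $A=B\oplus L$ with $L^2=0$, where $L=K$ and $x$ acts by $1$ on the left and by $0$ on the right. Then $T_1=L$ and $T_1^B=0$.

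On the other hand, suppose that $B=U(\g)$ and that $\mathrm{ad}\,\g$ is locally nilpotent on $A$. By Cartan's homotopy formula, the left action of $\g$ on $T_i=H_i(\g,A)$ is the one induced by the adjoint action. So the $T_i$ are torsion, and $s$ is the last $i$ with $T_i\ne0$. In this case the hypothesis of \cite{S1} is necessary for $(*)$. It then follows from $\Hk^{-1}=0$, and so does the further formula $\Hk^*=\Ext^*_A(T_0,T_0)$ of \cite{S1}.}
\end{remark}

We come to our main result.

\begin{theorem}\label{main}
Let the triple be regular of dimension $d$. Then:

(i) $0\le s\le t\le d$;

(ii) $\Hk^n\ne0$ if and only if $-s\le n\le t$;

(iii) $\varphi^n$ is bijective for $n\ge t$;

(iv) $\varphi^0$ is injective if and only if $s=0$.
\end{theorem}

{\em Proof.} Clearly $s,t\le d$. Let $\mathcal C$ be the category of $A$--modules that are locally finite over $B$. It contains all $T_i$ and all $A/AI^m$, by Lemma \ref{rigid}. We first show that
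\begin{equation}\label{cd}
H^n(B,T)=0\quad\text{for all }T\in\mathcal C\text{ and }n>t.
\end{equation}
Let $r\le d$ be the largest integer such that $H^r(B,T)\ne0$ for some $T\in\mathcal C$. Then $H^r(B,\cdot)$ is right exact on $\mathcal C$, and it commutes with direct sums. Put $T'=A\cdot\Gamma T$. By Lemma \ref{lf}(i) we have $\Gamma(T/T')=0$ and hence $H^*(B,T/T')=0$. Thus $H^r(B,T')\ne0$. Now $T'$ is a quotient of a direct sum of modules $A/AI^m$. Each of these has a finite filtration whose factors are quotients of $T_0$. Therefore $H^r(B,T_0)\ne0$, so $r=t$, and (\ref{cd}) is proved.

The cohomology of $N$ consists of finitely many objects of $\mathcal C$ in negative degrees. So (\ref{cd}) gives $H^n(B,N)=0$ for $n\ge t$, and (iii) follows from (\ref{les}). In particular $\Hk^t\ne0$ and $\Hk^n=0$ for $n>t$. Together with Theorem \ref{neg} this proves (ii).

To prove (i) and (iv), put $M'=\tau_{\ge-s}M$. By Lemmas \ref{trunc} and \ref{lf}(i), the functors $\Ext^n_B(\cdot,M)$ and $\Ext^n_B(\cdot,M')$ agree on $\U$. The canonical morphism $\theta:T_s[s]\to M'$ induces natural transformations
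\[
\theta^n_V:\Ext_B^{n+s}(V,T_s)\to\Ext^n_B(V,M'),\qquad V\in\U .
\]
We claim that if $n<0$ and $\theta^{n+1}$ is identically zero, then so is $\theta^n$. Given $V$, choose by Lemma \ref{eff} an exact sequence $0\to V\to V'\to Q\to0$ in $\U$ such that $\Ext^n_B(V',M')\to\Ext_B^n(V,M')$ is zero. Then the connecting map
\[
\delta:\Ext^n_B(V,M')\to\Ext_B^{n+1}(Q,M')
\]
is injective. Since $\delta\circ\theta_V^n=\pm\theta_Q^{n+1}\circ\delta=0$, we get $\theta^n_V=0$, as claimed.

The map $\theta_K^{-s}$ is the isomorphism $T_s^B\simeq\Hk^{-s}$, which is nonzero. Applying the claim $s$ times, we find $V\in\U$ with $\theta^0_V\ne0$. In particular $\Ext^s_B(V,T_s)\ne0$, whence $H^s(B,T_s)\ne0$. By (\ref{cd}) this forces $s\le t$, which proves (i).

If $s>0$, then $\theta$ factors through $N'=\tau_{<0}M'$. Hence $\Ext^0_B(V,N')\ne0$ and so $H^0(B,N')\ne0$. The map $N\to N'$ has the same cone as $M\to M'$, so $H^0(B,N)\simeq H^0(B,N')$. By (\ref{ker}), $\varphi^0$ is not injective. If $s=0$, then $\varphi^0$ is bijective by Theorem \ref{neg}. This proves (iv). \hfill$\Box$

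\begin{corollary}\label{cor}
For a regular triple, $(*)$ holds if and only if $\varphi^0:\Hk^0\to(A/AI)^B$ is an isomorphism. If $j\ge1$ and either $\Hk^j=0$ or $H^j(B,A/AI)=0$, then $\Hk^n=0$ for all $n$ with $|n|\ge j$. In particular, $H^1(B,A/AI)=0$ implies $\Hk^*=\Hk^0=(A/AI)^B$.
\end{corollary}

{\em Proof.} The first assertion follows from Theorem \ref{main}(iv) and Theorem \ref{neg}. Either vanishing condition gives $t<j$: the first by Theorem \ref{main}(ii), the second by Lemma \ref{lf}(ii) applied to $T_0$. It remains to use $s\le t$. \hfill$\Box$

\begin{remark}
{\rm In characteristic zero all integers $0\le s\le t\le d$ occur, already for commuting constraints. For $B=K[x]$, the Weyl algebra has $(s,t)=(0,0)$, the algebra $K[x]$ has $(s,t)=(0,1)$, and $K[x]\times K$ with $x\mapsto(x,0)$ has $(s,t)=(1,1)$. Take the tensor product of $d-t$, $t-s$ and $s$ copies of these, and apply the K\"unneth formula.}
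\end{remark}

\begin{remark}
{\rm The hypotheses cannot be omitted. In each of the following examples $A=A_0\oplus L$, where $L$ is an $A_0$--bimodule and $L^2=0$.

{\em The Noetherian condition.} Let $\mathrm{char}\,K=0$ and $B=K[x_1,\dots,x_d]$ with $d\ge2$. Let $A_0$ be the Weyl algebra, $E=A_0/A_0I$ and $L=E\otimes_K(A_0/IA_0)$. Then $M=E\oplus E[d]$ over $B$, and $H^*(B,E)=K$. So $\Hk^{\pm1}=0$ and $\varphi^0$ is bijective, but $\Hk^{-d}=K$.

{\em Local finiteness.} Let $B=K[x]\subset A_0=K[x,y]$ and $L=K[z]$. Let $(x,y)$ act by $(z,0)$ on the left and by $(0,z)$ on the right. Then $A$ is Noetherian and $T_1=L\simeq B$. So $\Hk^n=0$ for $n<0$, but $\ker\varphi^0=H^1(B,B)=K$.

{\em Regularity in Theorem \ref{main}.} Let $B=A_0=K[x]/(x^2)$, and let $L=B$ with the regular left action and the right action through $\varepsilon$. The triple is admissible, $N=\bigoplus_{i\ge1}B[i]$ over $B$, and $H^*(B,B)=K$. So $\varphi^n$ is bijective for $n\ge0$, but $\Hk^n=K$ for all $n<0$.}
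\end{remark}

\section{Arbitrary Lie algebras of constraints}

In this section $K$ has characteristic zero, $\g$ is a finite--dimensional Lie algebra, and $B=U(\g)$ with the standard augmentation. Let $\mathcal A(\g)$ be the class of Noetherian algebras $A\supset U(\g)$ with $A\g\ne A$ on which $\mathrm{ad}\,\g$ acts locally finitely.

We shall use the theorem of Zusmanovich \cite{Z} that the following are equivalent: $\g$ is the direct sum of a semisimple and a nilpotent Lie algebra; $H^*(\g,V)=0$ for every nontrivial finite--dimensional simple module $V$; $H^1(\g,V)=0$ for every such $V$.

All our counterexamples come from one construction. Let $\h$ be a nonzero ideal of $\g$ such that $\g/\h$ is nilpotent. Let $\cO$ be the algebra of polynomial functions on the unipotent group with Lie algebra $\g/\h$. The algebra $\g$ acts on $\cO$ locally nilpotently, through the left invariant vector fields, and $\cO^\g=K$.

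\begin{lemma}\label{constr}
Let $V$ be a finite--dimensional $\g$--module.

(i) There is $A\in\mathcal A(\g)$ such that $M\simeq T_0\oplus(V\otimes\cO)[1]$ over $B$. For this algebra $\varphi^n$ is surjective with kernel $H^{n+1}(\g,V\otimes\cO)$.

(ii) If $\dim\h\ge2$, there is $A\in\mathcal A(\g)$ with $T_1=V\otimes H^1(\h,K)\otimes\cO$, $T_2=V\otimes\cO$, and $T_i=0$ for $i>2$.

(iii) If $[\g,\h]=\h$, then $H^1(\g,\cO)=0$.
\end{lemma}

{\em Proof.} The smash product $A_0=\cO\rtimes U(\g)$ is Noetherian. It is free over $U(\g)$ on either side, and $A_0\otimes_BK=\cO$. For a finite--dimensional $\g$--module $W$, make $W\otimes A_0$ an $A_0$--bimodule as follows. The right action and the left action of $\cO$ are on the second factor, and the left action of $\g$ is diagonal. This bimodule is generated by $W\otimes1$ on either side, and $\mathrm{ad}\,\g$ acts on it locally finitely.

Put $C^j=V\otimes\Lambda^j\h^*\otimes A_0$. Give $C^\bullet$ the differential $1_V\otimes\partial$, where $\partial$ is the Chevalley--Eilenberg differential of the left $\h$--module $A_0$. Since $\h$ is an ideal and commutes with $\cO$ in $A_0$, this is a complex of $A_0$--bimodules. It is exact in degrees less than $\dim\h$, because $A_0$ is free over $U(\h)$. So for $1\le r\le\dim\h$ the complex $C^0\to\dots\to C^r$ is a resolution of the bimodule $L=\mathrm{coker}(C^{r-1}\to C^r)$, and its terms are free right $B$--modules.

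The algebra $A=A_0\oplus L$ with $L^2=0$ belongs to $\mathcal A(\g)$. Over $B$, the complex $M$ is the direct sum of $\cO$ and of
\[
V\otimes\cO\to V\otimes\h^*\otimes\cO\to\dots\to V\otimes\Lambda^r\h^*\otimes\cO,
\]
placed in degrees $-r,\dots,0$. As $\h$ acts trivially on $\cO$, the differential here is induced by that of the complex $\Lambda^\bullet\h^*$ computing $H^*(\h,K)$. In particular the first arrow is zero. Taking $r=1$ and $r=2$ gives (i) and (ii).

For (iii), use the exact sequence
\[
H^1(\g/\h,\cO)\to H^1(\g,\cO)\to\Hom_\g(\h/[\h,\h],\cO).
\]
The first term is the first de Rham cohomology of an affine space, so it vanishes. The image $Q$ of an element of the last term is a finite--dimensional module on which $\g$ acts nilpotently. It satisfies $\g Q=Q$, so $Q=0$. \hfill$\Box$

\begin{theorem}\label{lie}
(i) The condition $\Hk^{-1}=0$ implies $(*)$ for all $A\in\mathcal A(\g)$ if and only if $\g$ is nilpotent.

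(ii) Bijectivity of $\varphi^0$ implies $(*)$ for all $A\in\mathcal A(\g)$ if and only if $\g$ is nilpotent.

(iii) Vanishing of $\Hk^n$ for all $n<0$ implies $(*)$ for all $A\in\mathcal A(\g)$ if and only if $\g$ is the direct sum of a semisimple and a nilpotent Lie algebra.
\end{theorem}

{\em Proof.} We begin with (iii). Suppose that $\g$ is such a direct sum. Let $T$ be a finite--dimensional module with $T^\g=0$, and let $V\subset T$ be simple. Then $H^*(\g,V)=0$, so $H^*(\g,T)\simeq H^*(\g,T/V)$, and in particular $(T/V)^\g=0$. By induction $H^*(\g,T)=0$. Passing to direct limits, we get the same for locally finite $T$. The $T_i$ are locally finite by Lemma \ref{rigid}, and $s\le\dim\g$. So Lemma \ref{trunc} gives $\Hk^{-s}=T_s^\g\ne0$. If there is nothing in negative degrees, then $s=0$ and $(*)$ holds.

If $\g$ is not such a direct sum, choose a nontrivial simple $V$ with $H^1(\g,V)\ne0$. Apply Lemma \ref{constr}(i) with $\h=\g$, so that $\cO=K$. Then $\Hk^n=H^{n+1}(\g,V)=0$ for $n<0$, while $\ker\varphi^0=H^1(\g,V)\ne0$. This proves (iii).

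For nilpotent $\g$, the implications in (i) and (ii) hold by Example \ref{nilp}, Theorem \ref{neg} and Corollary \ref{cor}. Suppose that $\g$ is not nilpotent, and let $\h=\bigcap_i\g^i$. Then $\h\ne0$, $[\g,\h]=\h$, and $\g/\h$ is nilpotent. Take $V=K$ in Lemma \ref{constr}(i). By Lemma \ref{constr}(iii) the map $\varphi^0$ is bijective, while $\Hk^{-1}=\cO^\g=K$. This proves (ii).

It remains to disprove the implication in (i) for non-nilpotent $\g$. By (iii) we may assume that $\g$ is the direct sum of a nilpotent algebra and a nonzero semisimple one. The latter is $\h$. Take $V=K$ in Lemma \ref{constr}(ii). Since $H^1(\h,K)=0$, we have $N=\cO[2]$. Hence $\Hk^{-1}=H^1(\g,\cO)=0$ and $\Hk^{-2}=K$. \hfill$\Box$

\section{Reduction of differential operators}

We finish with a case in which $s$ has a classical meaning. Let $K$ be algebraically closed of characteristic zero. Let a unipotent group $G$ of dimension $d$ act on a smooth irreducible affine variety $Y$, with moment map $\mu:T^*Y\to\g^*$. Take $A=D(Y)$ and $B=U(\g)$ with the standard augmentation. The adjoint action is locally nilpotent, and $A/A\g$ maps onto $K[Y]$. So the triple is regular. Put
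\[
e=\dim\mu^{-1}(0)-(2\dim Y-d).
\]

\begin{theorem}
We have $s=e$. Thus $\Hk^n\ne0$ for $|n|\le e$, and $\Hk^n=0$ for $n<-e$. The map $\varphi^0:\Hk^0\to(D(Y)/D(Y)\g)^\g$ is an isomorphism if and only if $\mu^{-1}(0)$ has codimension $d$.
\end{theorem}

{\em Proof.} By Theorem \ref{main} and Remark \ref{tors}, it suffices to show that $e$ is the last $i$ with $T_i\neq0$. Represent $M$ by the Chevalley--Eilenberg complex $D(Y)\otimes\Lambda^\bullet\g$, and filter it by the order of operators plus the homological degree. The associated graded complex is the Koszul complex of the $d$ components of $\mu$. They generate an ideal of grade $d-e$, so the Koszul homology vanishes above degree $e$. Hence $T_i=0$ for $i>e$.

Let $Y_r$ be the set of points with stabilizer of dimension $r$. Over $Y_r$ the set $\mu^{-1}(0)$ is a vector bundle of rank $\dim Y-d+r$. Therefore $e=\max_r(r-\mathrm{codim}\,Y_r)$. Choose $r$ and an irreducible component $Z$ of $Y_r$ with $r-\mathrm{codim}\,Z=e$. Let $\kappa$ be the function field of $Z$, and put
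\[
\Delta=\kappa\otimes_{K[Y]}D(Y),\qquad C_\bullet=\kappa\otimes_{K[Y]}M .
\]
Then $C_\bullet$ is the Chevalley--Eilenberg complex of the Lie algebra $\g_\kappa=\kappa\otimes\g$ with coefficients in the right module $\Delta$.

The annihilator $\h\subset\g_\kappa$ of $1\in\Delta$ is the kernel of the map from $\g_\kappa$ to the tangent space $\Theta$ of $Y$ at the generic point of $Z$. It is a nilpotent subalgebra of dimension $r$. Being nilpotent it is unimodular, so a nonzero element $c\in1\otimes\Lambda^r\h$ is a cycle of $C_\bullet$. It has filtration degree $r$.

The associated graded complex of $C_\bullet$ is the Koszul complex of $\g_\kappa\to\Theta$ over $\mathrm{Sym}\,\Theta$. Its homology is $\Lambda^\bullet\h\otimes\mathrm{Sym}(\Theta/\mathrm{im}\,\g_\kappa)$, which vanishes in degree $r+1$. Suppose that $c=\partial y$, and choose $y\in C_{r+1}$ of least filtration degree. This degree is at least $r+1$, so the symbol of $y$ is a Koszul cycle, and hence a Koszul boundary. Subtracting a boundary from $y$ then lowers its filtration degree, a contradiction. Thus $H_r(C_\bullet)\ne0$.

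The terms of $M$ are flat over $K[Y]$, so there is a spectral sequence $\Tor_p^{K[Y]}(\kappa,T_i)\Rightarrow H_{p+i}(C_\bullet)$. The flat dimension of $\kappa$ over $K[Y]$ is $\mathrm{codim}\,Z$. It follows that $T_i\ne0$ for some $i\ge r-\mathrm{codim}\,Z=e$. \hfill$\Box$

\end{document}
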